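\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=25mm, bottom=25mm, left=25mm, right=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Factorization norms and the Erd\H{o}s--Szekeres product problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $a_1,\dots,a_n$ are distinct positive integers and $n$ is large, then the maximum of $\prod_{i=1}^n|1-z^{a_i}|$ on the unit circle is at least $\exp(\exp(c(\log n)^{1/13}))$. Hence, Erd\H{o}s--Szekeres products with distinct exponents grow faster than every polynomial, while the previous lower bound was of order $\sqrt{n}$. This also separates distinct exponents from arbitrary ones, for which Belov and Konyagin constructed products of size $\exp(O((\log n)^4))$.

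Our main tool is a theorem about integer Toeplitz matrices that have a factorization in which different rows have small inner products. It bounds the number of non-zero diagonals by a quasi-polynomial function of the norm of the factorization, in place of an exponential one.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $P$, write $\|P\|=\max_{|z|=1}|P(z)|$. In 1959, Erd\H{o}s and Szekeres \cite{ES} asked for the order of growth of
$$f(n)=\inf_{a_1,\dots,a_n}\Big\|\prod_{i=1}^n(1-z^{a_i})\Big\|,$$
where $a_1,\dots,a_n$ are positive integers. We denote by $f_*(n)$ the same infimum taken over \emph{distinct} positive integers. Every factor has maximum 2 and geometric mean 1 on the circle, so these functions measure how well the large values of some factors can be hidden by the zeros of the others.

Erd\H{o}s and Szekeres proved that $f(n)\geq\sqrt{2n}$ and $\log f(n)=o(n)$. After improvements by Atkinson \cite{Atk}, Odlyzko \cite{Odl} and Kolountzakis \cite{Kol}, the best upper bound is $\log f(n)=O((\log n)^4)$, due to Belov and Konyagin \cite{BK}. The lower bound has only been improved by a constant factor: Tang \cite{Tang} showed that $f(n)\geq 2\sqrt n$.

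The case of distinct exponents was studied by Bourgain and Chang \cite{BC}, who proved that $\log f_*(n)=O(\sqrt{n\log n}\log\log n)$. They also obtained superpolynomial lower bounds for two kinds of sets of exponents, namely those that fill almost all of an initial interval, and those that contain a large dissociated set. For general sets, the only lower bound known to us is the one inherited from $f(n)$. In particular, it has remained open whether $f_*(n)$ is bounded by a polynomial in $n$. We show that it is not, by a wide margin.

\begin{theorem}[Main theorem]\label{thm:main}
There is a constant $c>0$ such that for every sufficiently large $n$,
$$\log f_*(n)\geq \exp\big(c(\log n)^{1/13}\big).$$
\end{theorem}

In particular, $\log f_*(n)$ exceeds every fixed power of $\log n$, so $f_*(n)$ is not bounded by any power of $f(n)$. We deduce Theorem \ref{thm:main} from a more general result, in which the factors may be repeated, and may also appear in the denominator.

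\begin{theorem}\label{thm:weights}
There is a constant $c>0$ such that the following holds. Let $n\geq 2$, let $a_1,\dots,a_n$ be distinct positive integers, and let $w_1,\dots,w_n$ be integers with $1\leq |w_i|\leq W$. If $P(z)=\prod_{i=1}^n(1-z^{a_i})^{w_i}$ is a polynomial, then
$$\log\|P\|\geq \frac{c}{\log n}\exp\bigg(c\Big(\frac{\log n}{W^6}\Big)^{1/13}\bigg).$$
\end{theorem}

This has the following consequence for the original problem: every construction of the quality of \cite{BK} must use some factor many times.

\begin{corollary}\label{cor:multiplicity}
Let $C>0$, and let $n$ be sufficiently large with respect to $C$. If $a_1,\dots,a_n$ are positive integers such that $\log\|\prod_{i=1}^n(1-z^{a_i})\|\leq(\log n)^C$, then some integer appears among them at least $\Omega_C\big((\log n)^{1/6}/(\log\log n)^{13/6}\big)$ times.
\end{corollary}

Corollary \ref{cor:multiplicity} is optimal up to the power of $\log n$. Indeed, no factor of such a product $P$ is repeated more than $2\log\|P\|$ times, see Section \ref{sect:products}, so all multiplicities in the products of Belov and Konyagin are $O((\log n)^4)$. On the other hand, we do not determine the order of $f_*(n)$. It seems likely that $\log f_*(n)\geq n^{c}$, and our method falls short of this. We also obtain no new lower bound for $f(n)$ itself.

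\subsection{Factorizations with small inner products}
Our approach is related to the work of Balla, Hambardzumyan and Tomon \cite{BHT} on the factorization norm $\gamma_2$. Recall that $\gamma_2(M)\leq\gamma$ if the entries of $M$ can be written as $M_{x,y}=\langle u_x,v_y\rangle$ with vectors of length at most $\sqrt\gamma$. The inverse theorems of \cite{BHT} follow a two-step plan. First, a one-sided hypothesis, such as a small MaxCut or a bounded smallest eigenvalue, is turned into a bound on the trace norm or the $\gamma_2$-norm of a Boolean matrix. Second, the gap between 0 and 1 drives an iteration, in which every round accounts for an $\Omega(1/\gamma)$ portion of the norm, so that there are only $O(\gamma^2)$ rounds.

As in the first of these steps, we derive a norm bound from the one-sided inequality $\log|P|\leq\log\|P\|$. The bounds of \cite{BHT} are exponential in $\gamma$, so they carry no information once $\gamma$ is larger than $\log n$, which is the range we need. However, a factorization that comes from a one-sided inequality has an additional property: its vectors may be long, but different vectors have small inner products. The following definition records this for Toeplitz matrices. Here, $\wh w$ is the Fourier transform of $w$, and $\check\Psi(m)$ is the $m$-th Fourier coefficient of $\Psi$, see Section \ref{sect:prelim}.

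\begin{definition}
A finitely supported function $w:\Z\to\R$ is \emph{$(K,H)$-dominated} if there is an integrable function $\Psi$ on $\T=\R/\Z$ such that $|\wh w|\leq\Psi$ almost everywhere, $\int\Psi\leq K$, and $|\check\Psi(m)|\leq H$ for every $m\neq 0$.
\end{definition}

Given such a $\Psi$, the vectors $u_x=\Psi^{1/2}e^{2\pi i x\theta}$ and $v_y=\overline{\wh w}\,\Psi^{-1/2}e^{2\pi i y\theta}$ in $L^2(\T)$ satisfy $\langle u_x,v_y\rangle=w(x-y)$ and have length at most $\sqrt K$. Thus the matrix $(w(x-y))_{x,y}$ has $\gamma_2$-norm at most $K$, and in addition $|\langle u_x,u_{x'}\rangle|\leq H$ whenever $x\neq x'$. We use an iteration whose number of rounds is governed by $H$, and show that $K$ enters only through its logarithm.

\begin{theorem}\label{thm:dominated}
Let $K\geq 2$ and $H\geq 1$. Let $w:\Z\to\R$ be a $(K,H)$-dominated function which is non-zero at exactly $n\geq 1$ points, and has absolute value at least 1 at each of them. Then
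$$\log n=O\big(H^6\log K+H^2(\log K)^2\big).$$
\end{theorem}

Without the condition on $H$, the sharp bound is $\log n=O(K)$. This is Littlewood's conjecture, in the form proved by McGehee, Pigno and Smith \cite{MPS}. Intervals are $(O(\log n),O(\log n))$-dominated, so a polynomial dependence on $H$ cannot be avoided.

Several ingredients of our proof are classical. Our iteration builds a bounded test function one frequency at a time. This goes back to Cohen \cite{Cohen} and Davenport \cite{Dav}, and the version in which $\gamma^2$ rounds certify norm $\Omega(\gamma)$ is a form of Paley's inequality that Fournier \cite{Fou} applied to Littlewood's problem. We replace $K$ by $H$ with the help of the majorant inequality of Hardy and Littlewood \cite{HL}, a relative of which appears in the work of Bedert \cite{Bed}. M\"obius inversion is used for sums of dilates in \cite{Bou97,BC}, and the Balog--Szemer\'edi--Gowers theorem is used for functions of small Fourier norm in \cite{GS}. Two steps are new, as far as we know. We find a single test function that works at a large number of positions simultaneously (Lemma \ref{lemma:main}), and we show that the sieve which recovers the exponents from $\log|P|$ costs only $(\log K)^2$ in the parameter $H$ (Lemma \ref{lemma:sieve}).

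\medskip
\textbf{Organization.} Section \ref{sect:applications} discusses applications and related problems, and Section \ref{sect:prelim} collects the results we quote. We prove Theorem \ref{thm:dominated} in Section \ref{sect:large}, after a lemma on Hadamard powers in Section \ref{sect:powers}. Theorem \ref{thm:weights}, Theorem \ref{thm:main} and Corollary \ref{cor:multiplicity} are proved in Section \ref{sect:products}.

\section{Applications}\label{sect:applications}

\subsection{The Prouhet--Tarry--Escott problem}
This problem asks for disjoint non-empty multisets of integers $U$ and $V$, as small as possible, such that $\sum_{x\in U}x^j=\sum_{y\in V}y^j$ for $j=0,\dots,n-1$. The pigeonhole principle gives solutions of size $O(n^2)$. A classical source of explicit solutions is to expand
\begin{equation}\label{eq:pte}
\prod_{i=1}^n(1-z^{a_i})=\sum_{x\in U}z^x-\sum_{y\in V}z^y
\end{equation}
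after all cancellations, and to use that the left-hand side vanishes to order $n$ at $z=1$. See Borwein and Ingalls \cite{BI} for a survey. As $|U|=|V|$, the left-hand side of \eqref{eq:pte} is at most $2|U|$ in absolute value on the unit circle. Therefore, Theorem \ref{thm:main} shows that this method cannot produce solutions of polynomial size from distinct exponents.

\begin{corollary}
If $n$ is sufficiently large and $a_1,\dots,a_n$ are distinct positive integers, then the solution defined by \eqref{eq:pte} has size $|U|\geq\frac12\exp(\exp(c(\log n)^{1/13}))$.
\end{corollary}

\subsection{Polynomials with all roots on the unit circle}
Let $P$ be an integer polynomial with constant term 1, all of whose roots lie on the unit circle. By Kronecker's theorem, $P$ is a product of cyclotomic polynomials up to sign. Hence, it can be written as $\prod_a(1-z^a)^{w(a)}$ with a finitely supported integer sequence $w$. Theorem \ref{thm:weights} applies to all such polynomials. It says that if $\|P\|$ is small, then $w$ has either few non-zero terms or a large term.

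\subsection{Chowla's cosine problem}
Suppose that $A$ is a set of $n$ positive integers such that $\sum_{a\in A}\cos(2\pi a\theta)\geq-\kappa$ for every $\theta$, where $\kappa\geq 1$. The indicator function $w$ of $A\cup(-A)$ is $(4\kappa,1)$-dominated, as witnessed by $\Psi=\wh w+4\kappa$. So Theorem \ref{thm:dominated} gives $\kappa\geq\exp(\Omega(\sqrt{\log n}))$ for large $n$, which is the bound of Ruzsa \cite{Ruzsa}, who refined an argument of Bourgain \cite{Bou86}. Much more is known about this problem today: polynomial lower bounds were proved by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} and by Bedert \cite{Bed}, see also \cite{Sha,Yip} for subsequent work.

These polynomial bounds rely on the Fourier coefficients being Boolean, or at least taking values in a fixed finite set. The Fourier coefficients of $\log|\prod_{a\in A}(1-z^a)|$ are, up to a constant factor, the sums of $1/k$ over those $k$ for which $m/k\in A$. They take infinitely many arbitrarily small values, and their maximum is not bounded independently of $A$. This is why we need a result such as Theorem \ref{thm:dominated}, in which $H$ is allowed to grow.

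\section{Preliminaries}\label{sect:prelim}
Logarithms are natural, and implied constants are absolute unless indicated by a subscript.

\subsection{Fourier analysis}
We write $e(\theta)=e^{2\pi i\theta}$, and integrate over $\T$ with respect to the Lebesgue probability measure. If $w:\Z\to\R$ is finitely supported and $\Psi\in L^1(\T)$, then
$$\wh w(\theta)=\sum_{m\in\Z}w(m)e(-m\theta)\qquad\text{and}\qquad\check\Psi(m)=\int\Psi(\theta)e(m\theta)\,d\theta.$$
Thus $w(m)=\int\wh w(\theta)e(m\theta)\,d\theta$, and in particular $|w(m)|\leq\int|\wh w|$ for every $m$. We denote by $\Psi^{*p}$ the $p$-fold convolution of $\Psi$ with itself.

\subsection{Additive combinatorics}
The \emph{additive energy} $E(A)$ of a finite set $A\subset\Z$ is the number of solutions of $a+b=a'+b'$ in $A$. The next lemma is the Balog--Szemer\'edi--Gowers theorem followed by the Pl\"unnecke--Ruzsa inequality, see \cite[Chapters 2 and 6]{TV}.

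\begin{lemma}\label{lemma:bsg}
Let $D\geq 2$, and let $A\subset\Z$ be a finite non-empty set with $E(A)\geq|A|^3/D$. Then there is $A'\subset A$ such that $|A'|\geq D^{-O(1)}|A|$ and $|A'+A'-A'-A'|\leq D^{O(1)}|A|$.
\end{lemma}

Integers $b_1,\dots,b_d$ are \emph{dissociated} if the only solution of $\sum_i\varepsilon_ib_i=0$ with $\varepsilon_i\in\{-1,0,1\}$ is the trivial one.

\begin{lemma}[Rudin's inequality, see {\cite[Chapter 4]{TV}}]\label{lemma:rudin}
If $b_1,\dots,b_d$ are dissociated, $\eta_1,\dots,\eta_d\in\{-1,1\}$ and $p\geq 2$, then $\|\sum_{i=1}^d\eta_ie(b_i\theta)\|_{L^p}=O(\sqrt{pd})$.
\end{lemma}

\subsection{Arithmetic functions}
We write $\mu$ for the M\"obius function, and $\tau(k)$ for the number of positive divisors of $k$. We use the divisor bound $\tau(k)=O(k^{1/6})$. Moreover, if $\mathcal P$ is a finite set of primes and $J$ is a set of positive integers all of whose prime factors are in $\mathcal P$, then
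\begin{equation}\label{eq:mertens}
\sum_{k\in J}\frac{\tau(k)}{k}\leq\prod_{\ell\in\mathcal P}\Big(1-\frac1\ell\Big)^{-2}=O\big((\log(|\mathcal P|+2))^2\big).
\end{equation}
This follows from Mertens' theorem, since the product is largest when $\mathcal P$ consists of the first $|\mathcal P|$ primes.

\section{Hadamard powers}\label{sect:powers}

Suppose that $w$ is $(K,H)$-dominated and $|\wh v|\leq|\wh w|$. A single value of $v$ can be as large as $K$. In this section, we show that very few values of $v$ can be much larger than $H$. The idea is to take the $p$-th Hadamard power of the associated Toeplitz matrix. In the tensor power of the factorization, the large quantity $K^p$ appears only on the diagonal of the Gram matrix, and all other entries are at most $H^p$ in absolute value.

\begin{lemma}\label{lemma:powers}
Let $w$ be a $(K,H)$-dominated function which is non-zero at $n$ points, and let $v:\Z\to\R$ be a finitely supported function such that $|\wh v|\leq|\wh w|$. Then for every integer $p\geq 2$,
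$$\sum_{m\in\Z}|v(m)|^{2p}\leq K^{2p}+K^2H^{2p-2}n.$$
\end{lemma}

\begin{proof}
Let $\Psi$ witness that $w$ is $(K,H)$-dominated, and let $\Phi=|\wh w|$. The Fourier transform of the function $v^p$ is $\wh v^{\,*p}$, and $|\wh v^{\,*p}|\leq\Phi*\Psi^{*(p-1)}$ pointwise. The right-hand side is a bounded function, so two applications of Parseval's identity give
$$\sum_m|v(m)|^{2p}\leq\int\big(\Phi*\Psi^{*(p-1)}\big)^2=\sum_m|\check\Phi(m)|^2|\check\Psi(m)|^{2p-2}.$$
The term $m=0$ is at most $K^{2p}$. The remaining terms add up to at most
$$H^{2p-2}\sum_m|\check\Phi(m)|^2=H^{2p-2}\sum_mw(m)^2\leq H^{2p-2}K^2n,$$
where we used that $|w(m)|\leq\int|\wh w|\leq K$ for every $m$.
\end{proof}

\section{Many large values}\label{sect:large}

In this section, we prove Theorem \ref{thm:dominated}. The key step is the following lemma, which produces a function $v$ as in Lemma \ref{lemma:powers} with many large values. Note that the parameter $H$ plays no role in it.

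\begin{lemma}\label{lemma:main}
There is a constant $C_1\geq 1$ such that the following holds. Let $K\geq 2$, let $q$ be a positive integer, and let $L=C_1(q^3+q\log K)$. Let $w:\Z\to\R$ be non-zero at exactly $n\geq e^L$ points, with absolute value at least 1 at each of them, and suppose that $\int|\wh w|\leq K$. Then there is a finitely supported $v:\Z\to\R$ such that $|\wh v|\leq|\wh w|$, and $v(m)\geq\sqrt q/15$ holds for at least $ne^{-L}$ integers $m$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dominated} assuming Lemma \ref{lemma:main}]
Let $q=\lceil 900H^2\rceil$, so that $\sqrt q/15\geq 2H$ and $L=O(H^6+H^2\log K)$. If $n<e^L$, then we are done. Otherwise, let $v$ be the function given by Lemma \ref{lemma:main}, and let $p=\lceil L+\log(2K^2)\rceil$. Then $4^p\geq 2K^2e^L$, so
$$\sum_m|v(m)|^{2p}\geq ne^{-L}(2H)^{2p}\geq 2K^2H^{2p}n.$$
Comparing this with Lemma \ref{lemma:powers} and using $H\geq 1$, we get $K^{2p}\geq K^2H^{2p}n\geq n$. Hence, $\log n\leq 2p\log K=O(H^6\log K+H^2(\log K)^2)$.
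\end{proof}

It remains to prove Lemma \ref{lemma:main}. We first construct the test function, in $q$ independent variables. For $z=(z_1,\dots,z_q)$ and $\alpha\in\Z^q$, write $z^\alpha=z_1^{\alpha_1}\cdots z_q^{\alpha_q}$, and let $\mathbf e_1,\dots,\mathbf e_q$ be the standard basis of $\Z^q$.

\begin{lemma}\label{lemma:test}
For every positive integer $q$, there are disjoint sets $Z_2,\dots,Z_q\subset\{-1,0,1\}^q$ and a Laurent polynomial with real coefficients
$$S(z)=\sum_{k=1}^qs_kz_k+\sum_{k=2}^q\sum_{\alpha\in Z_k}s_\alpha z^\alpha$$
with the following properties.
\begin{enumerate}
\item\label{pr:bounded} $|S(z)|\leq 1$ whenever $|z_1|=\dots=|z_q|=1$.
\item\label{pr:linear} $s_k\geq 1/(15\sqrt q)$ for $k=1,\dots,q$.
\item\label{pr:shape} If $\alpha\in Z_k$, then $\alpha_1+\dots+\alpha_q=1$, $\alpha_k=-1$, and $\alpha_i=0$ for $i>k$.
\item\label{pr:order} If $\alpha\in Z_k$ and $x_1\geq\dots\geq x_k$ are real numbers, then $\alpha_1x_1+\dots+\alpha_kx_k\geq x_{k-1}$.
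\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=q^{-1/2}$. Set $S_0=0$, and for $k=1,\dots,q$, let
$$S_k=\frac{S_{k-1}+\varepsilon z_k-\varepsilon z_k^{-1}S_{k-1}^2}{\sqrt{1+4\varepsilon^2}}.$$
If $|u|=|\zeta|=1$, then $\zeta\bar u-\bar\zeta u$ is purely imaginary, so
$$|u+\varepsilon\zeta-\varepsilon\bar\zeta u^2|=|1+\varepsilon(\zeta\bar u-\bar\zeta u)|\leq\sqrt{1+4\varepsilon^2}.$$
By the maximum modulus principle in the variable $u$, the same bound holds for all $|u|\leq 1$. Hence, by induction, $|S_k|\leq 1$ on the torus $|z_1|=\dots=|z_q|=1$.

Define $\Lambda_0=\emptyset$, and
$$\Gamma_k=\{\alpha+\beta-\mathbf e_k:\alpha,\beta\in\Lambda_{k-1}\},\qquad\Lambda_k=\Lambda_{k-1}\cup\{\mathbf e_k\}\cup\Gamma_k.$$
Then $\Gamma_1=\emptyset$, and all exponents appearing in $S_k$ are in $\Lambda_k$. Every element of $\Lambda_k$ is supported on the first $k$ coordinates and has coordinate sum 1. The $k$-th coordinate is $0$, $1$ and $-1$ on the three parts of $\Lambda_k$, respectively. It follows that the monomial $z_k$ is created in step $k$, and its coefficient is only rescaled afterwards. Its coefficient in $S_q$ is therefore at least $\varepsilon(1+4/q)^{-q/2}\geq e^{-2}\varepsilon$.

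Next, we show by induction on $k$ that if $x_1\geq\dots\geq x_k$, then $\sum_i\alpha_ix_i\geq x_k$ for every $\alpha\in\Lambda_k$. This is clear for $\mathbf e_k$, and it follows from the induction hypothesis for $\alpha\in\Lambda_{k-1}$. For $\alpha\in\Gamma_k$, the induction hypothesis gives the stronger bound
$$\sum_i\alpha_ix_i\geq 2x_{k-1}-x_k\geq x_{k-1}.$$
Thus the elements of $\Gamma_k$ satisfy (\ref{pr:shape}) and (\ref{pr:order}).

Finally, let $S$ be the convolution of $S_q$ with the probability density $\prod_{k=1}^q(1+\operatorname{Re}z_k)$ on the torus, and let $Z_k=\Gamma_k\cap\{-1,0,1\}^q$. The convolution preserves the bound $|S|\leq 1$, it removes all monomials whose exponent is not in $\{-1,0,1\}^q$, and it halves the coefficients of $z_1,\dots,z_q$. As $2e^2<15$, this proves (\ref{pr:bounded}) and (\ref{pr:linear}).
\end{proof}

Let $A$ be the support of $w$. In order to apply $S$, we need points $x_1,\dots,x_q\in A$ such that the sums $\sum_i\alpha_ix_i$ with $\alpha\in Z_k$ avoid $A$. By (\ref{pr:order}), these sums are pushed upwards, and the argument of Davenport \cite{Dav} exploits this by choosing the points close to the maximum of $A$. We need many translates of one such configuration, and the largest elements of $A$ need not provide them. Instead, we fix a set $X$ of small doubling, and look for the largest elements of $A$ separately in all translates of $X$.

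\begin{proof}[Proof of Lemma \ref{lemma:main}]
Let $A$ be the support of $w$. By H\"older's inequality,
$$n\leq\int|\wh w|^2\leq\Big(\int|\wh w|\Big)^{2/3}\Big(\int|\wh w|^4\Big)^{1/3},$$
so $\int|\wh w|^4\geq n^3/K^2$. As $|w|\leq K$, we also have $\int|\wh w|^4\leq K^4E(A)$. Therefore, $E(A)\geq n^3/K^6$. Let $A'\subset A$ be the set given by Lemma \ref{lemma:bsg}, and let $X=A'-A'$. Then $X=-X$, some translate of $X$ contains $A'$, and for an absolute constant $C\geq 1$,
$$|A'|\geq K^{-C}n\qquad\text{and}\qquad|X-X|\leq K^Cn.$$

Let $\rho=4\cdot 3^q$. If $C_1$ is sufficiently large, then $n\geq e^L$ implies that $|A'|\geq\rho^q$. Define
$$t_1=\lfloor|A'|/\rho^q\rfloor\geq\frac{|A'|}{2\rho^q}\qquad\text{and}\qquad t_k=\rho^{k-1}t_1\quad\text{for }k=2,\dots,q.$$
Let $h_k$ be the largest integer such that some translate of $X$ contains at least $t_k$ elements of $A\cap[h_k,\infty)$. This is well defined, as $A$ is finite and $1\leq t_k\leq|A'|$. Fix $y_k\in\Z$ and a set
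$$B_k\subset A\cap[h_k,\infty)\cap(X+y_k)\qquad\text{with}\qquad|B_k|=t_k.$$
By the maximality of $h_k$, every translate of $X$ contains fewer than $t_k$ elements of $A\cap[h_k+1,\infty)$. Hence,
\begin{equation}\label{eq:top}
|A\cap[h_k,\infty)\cap(X+y)|\leq t_k\qquad\text{for every }y\in\Z.
\end{equation}

Let $S$ and $Z_2,\dots,Z_q$ be given by Lemma \ref{lemma:test}. Say that $(x_1,\dots,x_k)\in B_1\times\dots\times B_k$ is \emph{good} if $x_1>\dots>x_k$, and $\sum_{i\leq k}\alpha_ix_i\notin A$ for every $\alpha\in Z_2\cup\dots\cup Z_k$. Every element of $B_1$ is a good 1-tuple.

\begin{claim}
For $2\leq k\leq q$, every good tuple $(x_1,\dots,x_{k-1})$ extends to at least $t_k/2$ good tuples $(x_1,\dots,x_k)$.
\end{claim}

\begin{proof}
By \eqref{eq:top}, at most $t_{k-1}$ elements of $B_k$ are at least $h_{k-1}$. Discard these, so that every remaining $x_k\in B_k$ satisfies $x_k<h_{k-1}\leq x_{k-1}$. By property (\ref{pr:shape}), the conditions for $\alpha\in Z_2\cup\dots\cup Z_{k-1}$ do not involve $x_k$.

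Now fix $\alpha\in Z_k$. By (\ref{pr:shape}), we can write $\sum_i\alpha_ix_i=r-x_k$, where $r$ does not depend on $x_k$. By (\ref{pr:order}), we have $r-x_k\geq x_{k-1}\geq h_{k-1}$ for every remaining $x_k$. Moreover, $r-x_k\in X+(r-y_k)$, since $x_k\in X+y_k$ and $X=-X$. Using \eqref{eq:top} again, at most $t_{k-1}$ of the remaining choices of $x_k$ satisfy $r-x_k\in A$.

As $|Z_k|\leq 3^q$, we have excluded at most $(3^q+1)t_{k-1}\leq t_k/2$ elements of $B_k$ in total.
\end{proof}

By the claim, there are at least $(t_1/2)^q$ good $q$-tuples. Define the \emph{type} of such a tuple to be the pair $(d,\eta)$, where $d_k=x_k-x_1$ and $\eta_k=\sgn w(x_k)$ for $k=1,\dots,q$. Here, $d_1=0$ and $d_k\in X-X+(y_k-y_1)$, so there are at most $2^q|X-X|^{q-1}$ types. Fix a most common type $(d,\eta)$, and let $M$ be the set of first coordinates of the good tuples of this type. A tuple of a given type is determined by its first coordinate, so
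$$|M|\geq\frac{(t_1/4)^q}{|X-X|^{q-1}}\geq\Big(\frac{n}{8\rho^qK^C}\Big)^q\cdot\frac{1}{(K^Cn)^{q-1}}\geq\frac{n}{(8\rho^qK^{2C})^q}\geq ne^{-L},$$
where the last inequality holds if $C_1$ is sufficiently large.

Finally, writing $\alpha\cdot d=\sum_i\alpha_id_i$, define
$$v(m)=\sum_{k=1}^qs_k\eta_k\,w(m+d_k)+\sum_{k=2}^q\sum_{\alpha\in Z_k}s_\alpha\eta^\alpha\,w(m+\alpha\cdot d).$$
Then $\wh v(\theta)=S\big(\eta_1e(d_1\theta),\dots,\eta_qe(d_q\theta)\big)\wh w(\theta)$, so $|\wh v|\leq|\wh w|$ by (\ref{pr:bounded}). Let $m\in M$, and let $x_k=m+d_k$ be the coordinates of the corresponding good tuple. Every $\alpha\in Z_k$ has coordinate sum 1, so $m+\alpha\cdot d=\sum_i\alpha_ix_i\notin A$. Thus the double sum vanishes, and by (\ref{pr:linear}),
$$v(m)=\sum_{k=1}^qs_k|w(x_k)|\geq\frac{\sqrt q}{15}.\qedhere$$
\end{proof}

\section{Lower bounds for products}\label{sect:products}

In this section, we prove Theorem \ref{thm:weights} and its consequences. Let $P(z)=\prod_{i=1}^n(1-z^{a_i})^{w_i}$ be as in that theorem, and let $\kappa=\log\|P\|$. The polynomial $P$ has integer coefficients, and at least two of them are non-zero, namely the constant term and the coefficient of $z^{\min_ia_i}$. By Parseval's identity, $\|P\|\geq\sqrt2$, so
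\begin{equation}\label{eq:kappa}
\kappa\geq\tfrac12\log 2.
\end{equation}

Define $w:\Z\to\Z$ by $w(a_i)=w(-a_i)=w_i$ for $i=1,\dots,n$, and $w(m)=0$ otherwise. Then $\wh w(\theta)=\sum_i2w_i\cos(2\pi a_i\theta)$. Let $G(\theta)=-2\log|P(e(\theta))|$. The expansion $\log|1-e(\theta)|=-\sum_{j\geq1}\cos(2\pi j\theta)/j$, valid in $L^2(\T)$, gives
\begin{equation}\label{eq:G}
G(\theta)=\sum_{j\geq1}\frac{\wh w(j\theta)}{j},\qquad\int G=0,\qquad\check G(m)=\sum_{k\mid m}\frac{w(m/k)}{k}\quad(m\neq0).
\end{equation}
Here and below, sums over divisors run over positive divisors. The one-sided information that we use is that $G+2\kappa\geq0$. For instance, if every $w_i$ is positive, then $w_i\leq\check G(a_i)\leq\int(G+2\kappa)=2\kappa$, which justifies the remark after Corollary \ref{cor:multiplicity}.

\begin{lemma}\label{lemma:sieve}
There is a constant $C_0$ such that if $W\leq n$ and $K=C_0\kappa\log n$, then $K\geq 2$ and $w$ is $(K,H)$-dominated for some $H=O(W(\log K)^2)$.
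\end{lemma}

\begin{proof}
Let $Q=n^6$, and let $b_k=\sum_{j\mid k,\,j\leq Q}\mu(j)$. Then $b_1=1$, $b_k=0$ for $2\leq k\leq Q$, and $|b_k|\leq\tau(k)$ for every $k$. By \eqref{eq:G},
$$\sum_{j\leq Q}\frac{\mu(j)}{j}G(j\theta)=\wh w(\theta)+R(\theta),\qquad\text{where}\qquad R(\theta)=\sum_{i=1}^nw_i\sum_{k>Q}\frac{2b_k}{k}\cos(2\pi ka_i\theta).$$
Applying Parseval's identity for each $i$ separately, and then the divisor bound, we get
$$\int|R|\leq\|R\|_{L^2}\leq Wn\Big(2\sum_{k>Q}\frac{\tau(k)^2}{k^2}\Big)^{1/2}=O(n^2Q^{-1/3})=O(1).$$
As $G\geq-2\kappa$, we have $|G|\leq G+4\kappa$. Therefore, $|\wh w|\leq\Psi$ almost everywhere, where
$$\Psi(\theta)=\sum_{j\leq Q}\frac{G(j\theta)+4\kappa}{j}+|R(\theta)|.$$
Moreover, $\int\Psi\leq4\kappa(1+\log Q)+O(1)$. By \eqref{eq:kappa}, we can choose $C_0$ such that $K\geq\max\{\int\Psi,\log n,2\}$.

It remains to bound the non-zero Fourier coefficients of $\Psi$. As $\Psi$ is real, it is enough to consider $m>0$. By \eqref{eq:G},
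$$|\check\Psi(m)|\leq\sum_{j\mid m}\frac{|\check G(m/j)|}{j}+O(1)\leq\sum_{k\mid m}\frac{\tau(k)}{k}|w(m/k)|+O(1).$$
The terms with $k>Q$ contribute $O(WnQ^{-5/6})=O(1)$. Hence, if $J$ is the set of those $k\leq Q$ for which $k\mid m$ and $w(m/k)\neq0$, then
\begin{equation}\label{eq:H}
|\check\Psi(m)|\leq W\sum_{k\in J}\frac{\tau(k)}{k}+O(1).
\end{equation}
Using only that $J\subset[1,Q]$ would give a bound of order $W(\log n)^2$, which is too weak for Theorem \ref{thm:dominated}. We do better by showing that few primes are involved.

\begin{claim}
The set $\mathcal P$ of primes dividing some element of $J$ has size $O(K^4)$.
\end{claim}

\begin{proof}
Let $k_1,\dots,k_d\in J$ be a maximal sequence such that every $k_i$ has a prime factor $\ell_i$ which divides none of $k_1,\dots,k_{i-1}$. By maximality, every element of $\mathcal P$ divides some $k_i$. Therefore, $|\mathcal P|\leq d\log_2Q=O(d\log n)$, and we may assume that $d\geq1$.

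The integers $m/k_1,\dots,m/k_d$ are dissociated. Indeed, suppose that $\sum_i\varepsilon_i/k_i=0$ with $\varepsilon_i\in\{-1,0,1\}$ not all zero, and let $i$ be the largest index with $\varepsilon_i\neq0$. Then $\varepsilon_i/k_i$ is the only non-zero term whose denominator is divisible by $\ell_i$, which is impossible.

Let $p=2+\log n$, and let $p'$ be the conjugate exponent. We have $\int|\wh w|\leq K$ and $|\wh w|\leq2n^2$, so $\|\wh w\|_{L^{p'}}\leq K^{1/p'}(2n^2)^{1/p}=O(K)$. Writing $\eta_i=\sgn w(m/k_i)$, H\"older's inequality and Lemma \ref{lemma:rudin} give
$$d\leq\sum_{i=1}^d|w(m/k_i)|=\int\wh w(\theta)\sum_{i=1}^d\eta_ie(m\theta/k_i)\,d\theta=O\big(K\sqrt{pd}\big).$$
Thus $d=O(K^2\log n)$. (This bound on dissociated sets is due to Zygmund and Pichorides, see the discussion in \cite{BG}.) As $\log n\leq K$, we conclude that $|\mathcal P|=O(K^4)$.
\end{proof}

Combining the claim with \eqref{eq:mertens} and \eqref{eq:H}, we get $|\check\Psi(m)|=O(W(\log K)^2)$ for every $m\neq0$.
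\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
If $W^6\geq\log n$, then the statement follows from \eqref{eq:kappa}, provided $c$ is sufficiently small. Otherwise, $W\leq n$, so Lemma \ref{lemma:sieve} shows that $w$ is $(K,H)$-dominated with $K=C_0\kappa\log n$ and $H=O(W(\log K)^2)$. We may assume that $H\geq1$. The function $w$ is integer-valued and non-zero at exactly $2n$ points, so Theorem \ref{thm:dominated} gives
$$\log n=O\big(W^6(\log K)^{13}\big).$$
In other words, $K\geq\exp(c(\log n/W^6)^{1/13})$ for some absolute constant $c>0$. Dividing by $C_0\log n$ and decreasing $c$ if necessary finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:weights} with $W=1$. If $n$ is sufficiently large, then the factor $c/\log n$ can be absorbed by halving the constant in the exponent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multiplicity}]
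Let $W$ be the largest multiplicity among $a_1,\dots,a_n$. We may assume that $W\leq\log n$, and then the number $n'$ of distinct exponents satisfies $\sqrt n\leq n'\leq n$. By Theorem \ref{thm:weights},
$$c\exp\bigg(c\Big(\frac{\log n}{2W^6}\Big)^{1/13}\bigg)\leq(\log n)^{C+1}.$$
Taking logarithms, we get $\log n=O_C(W^6(\log\log n)^{13})$, which is the desired bound on $W$.
\end{proof}

\end{document}
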